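\documentclass[12pt]{article}
\usepackage{a4,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\td}{trdeg}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill $\Box$ \medskip}

\begin{document}

\begin{center}
{\Large\bf First integrals of algebraic difference equations\\
beyond symmetry methods}

\bigskip

{\bf Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip

\begin{center}
{\bf\Large Abstract}
\end{center}

The adjoint equation method builds one first integral, possibly a trivial one, from a symmetry of a difference equation and a solution of its adjoint equation. For algebraic systems of any order, autonomous or not, a version of the method is given which needs no symmetry and is complete. A single closed algebraic solution of the adjoint equation with $e$ essential variables yields $e$ independent first integrals. Every elementary first integral is a function of integrals obtained in this way. A nontrivial Liouvillian first integral exists if and only if a nonzero closed algebraic solution does. The last two statements are discrete counterparts of the theorems of Prelle--Singer and Singer. They are applied to a third order mapping without Lie point symmetries, and to a mapping which has a symmetry and an adjoint solution but no nontrivial Liouvillian first integral.

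\tableofcontents

\section{Introduction}

Group methods are by now a standard source of first integrals for difference equations (see the book~\cite{Dor} and the papers~\cite{Hyd,MRPH}). For variational equations the tool is the discrete Noether theorem. For other equations Dorodnitsyn, Kaptsov, Kozlov and Winternitz~\cite{DKKW1,DKKW2} developed the adjoint equation method, following the continuous theory of~\cite{AB}; see also~\cite{Peng}. Their main theorem attaches a first integral to a Lie point symmetry and a solution of the adjoint equation.

That theorem needs a symmetry, and the integral which it delivers may be constant. When the method fails, one cannot tell whether a first integral has been missed. Its incompleteness in the continuous case is discussed in~\cite{Anco}.

For differential equations there are theorems which say where integrals in finite terms must be sought. Prelle and Singer~\cite{PS} showed that a polynomial system with an elementary first integral has one of the form $h+\sum c_j\log g_j$ with algebraic $h$, $g_j$. Singer~\cite{Sin} treated Liouvillian integrals in the plane; see~\cite{KSS} for recent work.

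For mappings, algebraic first integrals reduce to rational ones~\cite{LG}. Discrete Darboux polynomials find rational integrals of a prescribed degree and some non-rational ones~\cite{Cel1,Cel2}. Rational integrals which appear after a base extension are accounted for by algebraic group actions~\cite{BMS}. Galois theory has been applied to rational maps of the line~\cite{Cas}, and it gives necessary conditions for solvability by discrete quadratures~\cite{CR}. Closest to our construction is the work of Lo Bianco, Pereira, Rousseau and Touzet~\cite{LPRT}. They study autonomous rational maps which preserve a foliation of codimension one, and relate closed 1-forms to affine maps of commutative algebraic groups. We know of no earlier description of the elementary or Liouvillian first integrals of nonlinear difference systems of arbitrary order.

Our aim is to show that, for algebraic systems, the adjoint equation alone determines all elementary first integrals and the existence of Liouvillian ones. Section~\ref{s2} fixes the setting and recalls the adjoint equation method. Section~\ref{s3} states the main theorem, whose three parts are proved in Sections~\ref{s4}, \ref{s5} and~\ref{s6}. Examples are worked out in Section~\ref{s7}, and Section~\ref{s8} sums up.

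\section{Adjoint equation method for algebraic mappings}\label{s2}

\subsection{Equations and first integrals}

The functions of the lattice index $m$ which we use form a field $k$ of characteristic zero, on which the shift $S:m\mapsto m+1$ is an automorphism. We call $k$ a {\it coefficient field} if it is algebraically closed and every system $Sy=Ry$, $R\in GL_s(k)$, has a fundamental matrix over $k$. Any field of characteristic zero with an automorphism, such as $\mathbb C$, $\mathbb C(m)$ or the meromorphic functions of $m$, lies in a coefficient field: one adjoins generic fundamental matrices, takes the algebraic closure and repeats. All results hold for every coefficient field, so $k$ may be taken as large as needed.

Objects fixed by $S$ are called {\it invariant}. By the definition of $k$, a finite-dimensional $S$-stable $k$-space has an invariant basis, which can be chosen to extend an invariant basis of a stable subspace. Also, $Sb-b=a$ is solvable in $k$ for every $a\in k$.

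Consider $q$ polynomial equations with coefficients in $k$,
\begin{equation}\label{sys}
F(m,{\bf u}_m,\dots,{\bf u}_{m+n})=0,\qquad {\bf u}_m=(u^1_m,\dots,u^q_m).
\end{equation}
A difference scheme with a mesh equation is included by taking $x_m$ as a component of ${\bf u}_m$. Put $F_j=\partial F/\partial{\bf u}_{m+j}$. We work on an irreducible component of~(\ref{sys}) on which $F_0$ and $F_n$ are generically invertible. The $N=qn$ initial values $z=({\bf u}_m,\dots,{\bf u}_{m+n-1})$ are then independent. Let $K$ be the algebraic closure of $k(z)$; its elements are the {\it algebraic} functions. The shift extends to an automorphism $S$ of $K$, and we fix one such extension.

For a field $P\supset k$ we write $\Omega_P$ for its space of (K\"ahler) differentials over $k$. For $P\subset Q$ we put $\Omega_{Q/P}=\Omega_Q/Q\Omega_P$.

A {\it differential extension} is an algebraically closed field $M\supset K$ of finite transcendence degree over $K$, with commuting derivations $\partial_i$ which extend $\partial/\partial z_i$. We write
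$$
\nabla a=\sum_{i=1}^N(\partial_ia)\,dz_i\in M\Omega_K .
$$
The elements with $\nabla a=0$ are the {\it constants} of $M$. The extension is {\it admissible} if its constants are $k$ and it carries an automorphism $S$, extending that of $K$, which obeys the chain rule $S\nabla=\nabla S$.

A {\it first integral} is an invariant element $I$ of an admissible extension. It is {\it nontrivial} if $I\notin k$. First integrals in $M$ are {\it independent} if their gradients are linearly independent over $M$.

\subsection{Liouvillian and elementary functions}

A differential extension $M$ is {\it Liouvillian} if it lies in the last term of a chain of differential extensions
\begin{equation}\label{tower}
K=E_0\subset\dots\subset E_s,\qquad E_i=\overline{E_{i-1}(t_i)},
\end{equation}
where $\nabla t_i$ or $\nabla t_i/t_i$ belongs to $E_{i-1}\Omega_K$. The bar denotes algebraic closure.

All algebraic groups below are commutative. They are connected and defined over $k$ unless we say otherwise. Their translation-invariant 1-forms, called {\it Maurer--Cartan forms}, are closed. A point $\pi\in A(P)$ pulls such a form $w$ back to a closed form $\pi^*w\in\Omega_P$, additively in $\pi$.

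Let $T_0(P)$ be the $k$-space of these pullbacks when $A$ runs over tori, that is, of the forms $\sum c_j\,dg_j/g_j$ with $c_j\in k$, $g_j\in P^*$. Let $T_1(P)$ be the $k$-space obtained when $A$ runs over semi-abelian varieties (extensions of abelian varieties by tori).

For a differential extension $E$, the {\it contact forms} $da-\nabla a$ span the annihilator ${\cal C}(E)\subset\Omega_E$ of $\partial_1,\dots,\partial_N$. Its dimension is $\td(E/K)$. We call $M$ {\it elementary} if it lies in a differential extension $E$ with constants $k$ such that ${\cal C}(E)$ has a basis in $dE+T_0(E)$. With $T_1$ in place of $T_0$, we call $M$ {\it elementary in the wide sense}.

The classical elementary functions are covered, because each transcendental step $y=e^x$ or $x=\log y$ adds the contact form $dy/y-dx$. Implicit ones, such as the Lambert function, are covered too. The wide sense also admits elliptic and abelian functions, and abelian integrals of the first and third kinds.

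A first integral, symmetry or adjoint solution is called Liouvillian or elementary if its components lie in an admissible extension of that type. Here a symmetry is a derivation $\sum\xi_i\partial_i$ which commutes with $S$. Note that $S$ need not act on the auxiliary fields $E$, $E_i$. For a given first integral one may take for $M$ the algebraic closure of the field generated over $K$ by the integral and its derivatives.

\subsection{The main identity}

Let $M$ be admissible. For a row vector $v\in M^q$ put
\begin{equation}\label{theta}
p_j=\sum_{i=0}^{n-j}S^{-i}(vF_{j+i}),\qquad F^*=p_0,\qquad
\theta_v=\sum_{j=1}^np_j\,d{\bf u}_{m+j}.
\end{equation}
The {\it adjoint equation} is $F^*=0$. The following lemma is the identity of~\cite{DKKW1} written for 1-forms. For differential equations this point of view goes back to~\cite{SCC}.

\begin{lemma}\label{ident}{\bf (Main identity)}
We have $\theta_v-S^{-1}\theta_v=-F^*d{\bf u}_m$. The map $v\mapsto\theta_v$ is a bijection from the solutions of the adjoint equation in $M$ onto the invariant forms in $M\Omega_K$.
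\end{lemma}

\pf With $p_{n+1}=0$ we have $p_j-S^{-1}p_{j+1}=vF_j$. Therefore
$$
\theta_v-S^{-1}\theta_v=v\sum_{j=0}^nF_j\,d{\bf u}_{m+j}-p_0\,d{\bf u}_m ,
$$
and the sum vanishes by~(\ref{sys}).

Conversely, any form is uniquely $\theta=\sum_{j=1}^n\tilde p_j\,d{\bf u}_{m+j}$, and $\theta=\theta_v$ forces $v=\tilde p_nF_n^{-1}$. Take this $v$ and put $\tilde p_0=0$. If $\theta$ is invariant, then
$$
\sum_{j=0}^{n-1}(\tilde p_j-S^{-1}\tilde p_{j+1}-vF_j)\,d{\bf u}_{m+j}=0 .
$$
Hence $\tilde p_j=p_j$ for all $j$, which means $\theta=\theta_v$ and $F^*=0$. \epf

The main theorem of~\cite{DKKW1} is obtained by contraction. If $X=\eta({\bf u})\,\partial/\partial{\bf u}$ is a symmetry and $F^*=0$, then
\begin{equation}\label{J}
J=\theta_v(X)=\sum_{j=1}^np_j\,\eta({\bf u}_{m+j})
\end{equation}
is a first integral.

\section{The method without symmetries}\label{s3}

We call a solution $v$ of the adjoint equation {\it closed} if it is algebraic and $d\theta_v=0$. It is {\it logarithmic} if $\theta_v$ belongs to
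$$
{\cal L}=dK+T_0(K).
$$
The {\it number of essential variables} of $v$ is the least transcendence degree over $k$ of an algebraically closed field $B$, $k\subset B\subset K$, with $\theta_v\in\Omega_B$. It is positive if $v\ne0$.

\begin{theorem}\label{main}{\bf (Main theorem for algebraic mappings)}
For every system~(\ref{sys}) the following statements hold.
\begin{enumerate}
\item A closed solution $v$ with $e$ essential variables yields $e$ independent Liouvillian first integrals. More precisely, $\theta_v=\pi^*w$ for a group $A$, a Maurer--Cartan form $w$ and a point $\pi\in A(K)$ with $\td(k(\pi)/k)=e$, and
\begin{equation}\label{affine}
l\cdot S\pi=\phi(\pi)+a .
\end{equation}
Here $l$ is a positive integer, $A^S$ is $A$ with shifted coefficients, $\phi:A\to A^S$ is an isogeny and $a\in A^S(k)$. The integrals are primitives of pullbacks by $\pi$ of Maurer--Cartan forms. For logarithmic $v$ they have the form
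\begin{equation}\label{log}
h+\sum_jc_j\log g_j,\qquad h,g_j\in K,\quad c_j\in k .
\end{equation}

\item If a first integral is elementary in the wide sense, its gradient is a linear combination of forms $\theta_v$ with $v$ closed. If it is elementary, logarithmic $v$ suffice. The maximal number of independent elementary first integrals equals
$$
\dim_K\mbox{\rm span}\{\theta_v:\ v\mbox{ is a logarithmic solution}\},
$$
and it is attained by integrals~(\ref{log}).

\item A nontrivial Liouvillian first integral exists if and only if the adjoint equation has a nonzero closed solution. Both exist as soon as there is a Liouvillian symmetry, or a Liouvillian solution of the adjoint equation, which is not algebraic.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
That a closed solution gives {\it one} first integral by a quadrature is the familiar integrating factor method~\cite{DKKW1,Hyd}. The content of part~1 is the number $e$ and equation~(\ref{affine}). Part~2 concerns {\it every} elementary first integral, whereas the theorem of~\cite{PS} quoted above provides one integral of the special form. In particular, whenever formula~(\ref{J}) gives an elementary function, that function depends functionally on the integrals~(\ref{log}).
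\end{remark}

\begin{remark}\label{nonclosed}\rm
By part~3, a nonzero Liouvillian solution $v$ of the adjoint equation guarantees by itself a nontrivial first integral, unless $v$ is algebraic and $d\theta_v\neq0$. In that case the mapping preserves a nonzero exact algebraic 2-form, as the Euler--Lagrange equations of a nondegenerate algebraic Lagrangian do. Paragraph~\ref{ex2} shows that this exception cannot be removed, even when a Lie point symmetry is present.
\end{remark}

\section{First integrals from one closed solution}\label{s4}

The first two lemmas are standard in substance; compare~\cite{FW,Kir,Ser}.

\begin{lemma}\label{sub}
Let $k\subset P\subset Q$ be algebraically closed fields, $A$ a group over $P$ and $\pi\in A(Q)$. There is a smallest algebraic subgroup $H$ over $P$ such that $\pi\in a+H$ for some $a\in A(P)$, and it is connected. A Maurer--Cartan form $w$ satisfies $\pi^*w=0$ in $\Omega_{Q/P}$ if and only if it vanishes on $H$.
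\end{lemma}

\pf Let $Y$ be the smallest subvariety over $P$ which contains $\pi$, and take $a\in Y(P)$. The closures of the sums $(Y-a)+\dots+(Y-a)$ are irreducible and increase. They stabilize at a connected subgroup, which is $H$. The condition $\pi^*w=0$ says that $w$ vanishes on $Y$. For large $s$ the summation map $(Y-a)^s\to H$ is dominant, and it pulls $w$ back to the sum of its restrictions to the factors. So $w$ vanishes on $Y$ exactly when it vanishes on $H$. \epf

Call $(A,\pi,w)$ a {\it presentation} of the form $\pi^*w$. It is {\it reduced} if $H=A$ in Lemma~\ref{sub} with $P=k$, and $w$ vanishes on no subgroup of positive dimension. Any presentation can be reduced in two steps. First replace $(A,\pi)$ by $(H,\pi-a)$. Then divide by the largest connected subgroup on which $w$ vanishes.

\begin{lemma}\label{pres}
Let $P\supset k$ be algebraically closed. Every closed form $\theta\in\Omega_P$ has a reduced presentation. For two reduced presentations $(A,\pi,w)$ and $(A',\pi',w')$ of $\theta$ there are an isogeny $\phi:A\to A'$, an integer $l\ge1$ and $a\in A'(k)$ with
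$$
l\pi'=\phi(\pi)+a,\qquad \phi^*w'=lw .
$$
\end{lemma}

\pf The form $\theta$ is regular on a smooth affine variety $U$ whose function field lies in $P$. We use two classical facts (see~\cite{FW,Ser}). The generalized Albanese map $U\to A_0$ to a semi-abelian variety induces an isomorphism on the first de Rham cohomology. On the universal vector extension $A_1$ of $A_0$, every class coming from $A_0$ is represented by a Maurer--Cartan form. As $U$ is affine, the Albanese map lifts to $\pi_1:U\to A_1$. Thus $\theta=\pi_1^*w_1+dh$, which is a presentation on $A_1\times\mathbb G_a$.

For the second statement apply Lemma~\ref{sub} to $(\pi,\pi')$. This gives a subgroup $H\subset A\times A'$ on which $w-w'$ vanishes. Since both presentations are reduced, the projections $\rho:H\to A$ and $\rho':H\to A'$ are surjective and have finite kernels. If $l$ is the order of $\ker\rho$, then $l\rho'=\phi\rho$ for an isogeny $\phi$. Both formulas follow. \epf

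We shall use Ostrowski's theorem in the following form (see~\cite{Kol}). If closed forms $\theta_j\in\Omega_K$ are linearly independent over $k$ modulo $dK$ and $\nabla y_j=\theta_j$, then the $y_j$ are algebraically independent over $K$, and the constants of $K(y_1,y_2,\dots)$ are $k$.

\begin{lemma}\label{prim}
Let $W\subset\Omega_K$ be a finite-dimensional $S$-stable $k$-space of closed forms. Some admissible Liouvillian extension contains first integrals whose gradients form a basis of $W$. If $W\subset{\cal L}$, the extension is elementary and the integrals have the form~(\ref{log}).
\end{lemma}

\pf Extend an invariant basis of $W\cap dK$ by forms $\theta_1,\dots,\theta_s$ to an invariant basis of $W$. If $dh$ is invariant, then $Sh-h\in k$, so $h$ becomes invariant after we subtract an element of $k$. For the forms $\theta_j$ adjoin indeterminates $y_j$ with $\nabla y_j=\theta_j$ and $Sy_j=y_j$, and take the algebraic closure. By Ostrowski's theorem this extension is admissible. Its contact forms have the basis $dy_j-\theta_j$, and the last statement follows. \epf

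\noindent{\it Proof of Theorem~\ref{main}, part 1.} Let $(A,\pi,w)$ be a reduced presentation of $\theta_v$. Then $(A^S,S\pi,w^S)$ is a reduced presentation of $S\theta_v=\theta_v$, and Lemma~\ref{pres} gives~(\ref{affine}).

Put $B=\overline{k(\pi)}$. If $\theta_v\in\Omega_{B'}$ with $B'$ algebraically closed, then $\theta_v$ has a reduced presentation by a point with coordinates in $B'$. By Lemma~\ref{pres}, $\pi\in A(B')$. Hence $\td(B/k)=e$.

Let $W$ consist of the pullbacks by $\pi$ of all Maurer--Cartan forms of $A$. By~(\ref{affine}) both $B$ and $W$ are $S$-stable. The Maurer--Cartan forms span every cotangent space of $A$, so $W$ spans the $e$-dimensional space $K\Omega_B$. Lemma~\ref{prim} now provides $e$ independent first integrals. If $v$ is logarithmic, we can obtain $A$ by reducing a linear group. Then $A$ is a product of copies of $\mathbb G_a$ and $\mathbb G_m$, and $W\subset{\cal L}$. \epf

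\begin{remark}\rm
Suppose that $F$ and $v$ are defined over $\mathbb C$ and do not involve $m$. The argument can then be run over $\mathbb C$, with $A^S=A$ and $\phi^*w=lw$. Thus $w$ vanishes on the image of $\phi-l$, so $\phi=l$ and $S\pi=\pi+b$ with $b\in A(\mathbb C)$. The coordinates of $\pi-mb$ contain $e$ independent first integrals which are algebraic in the unknowns.
\end{remark}

\section{Elementary first integrals}\label{s5}

In this section $T$ stands for either $T_0$ or $T_1$, and ``elementary'' has the corresponding meaning. We use two properties of a semi-abelian variety $A$. Its algebraic subgroups are the closures of their torsion points, so a subgroup defined over an extension of $k$ is defined over $k$. The connected subgroups of $A\times\mathbb G_a$ are products of subgroups of the factors.

\begin{lemma}\label{rigid}
Let $k\subset P\subset Q$ be algebraically closed fields.
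\begin{enumerate}
\item[(a)] If $\tau_1,\dots,\tau_s\in T(Q)$ are linearly dependent over $P$ in $\Omega_{Q/P}$, then a nontrivial $k$-linear combination of them lies in $T(P)$.
\item[(b)] If $x\in Q$, $\tau\in T(Q)$ and $dx+\tau=0$ in $\Omega_{Q/P}$, then $x\in P$ and $\tau\in T(P)$. In particular the sum $dQ+T(Q)$ is direct.
\end{enumerate}
\end{lemma}

\pf (a) Taking a product of groups, write $\tau_j=\pi^*w_j$ with one point $\pi\in A(Q)$. The subgroup $H$ of Lemma~\ref{sub} is defined over $k$. The vanishing of $\sum c_jw_j$ on $H$ is thus a linear system over $k$. It has a nonzero solution in $P$, hence in $k$. The resulting form comes from $A/H$, where the image of $\pi$ has coordinates in $P$.

(b) Write $\tau=\pi^*w$ and apply Lemma~\ref{sub} to the point $(\pi,x)$ of $A\times\mathbb G_a$. The sum of $w$ and the standard form of $\mathbb G_a$ vanishes on a product $H_1\times H_2$ only if $H_2=0$. So $x\in P$, and (a) with $s=1$ gives $\tau\in T(P)$. For directness take $P=k$. \epf

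The next lemma makes the building blocks of an elementary extension invariant. Its use of Lie derivatives is due to Ax~\cite{Ax}. For the passage to a subfield compare Rosenlicht and Singer~\cite{RS}.

\begin{lemma}\label{contact}
If $M$ is admissible and elementary, then ${\cal C}(M)$ is spanned by forms $dx+\tau$ in which $x\in M$ and $\tau\in T(M)$ are both invariant.
\end{lemma}

\pf Take $E\supset M$ as in the definition and a basis $\zeta_1,\dots,\zeta_s\in dE+T(E)$ of ${\cal C}(E)$. By Cartan's formula the Lie derivative $L_i$ along $\partial_i$ annihilates closed contact forms. Hence
$$
L_i\Bigl(\sum a_j\zeta_j\Bigr)=\sum(\partial_ia_j)\zeta_j .
$$
It follows that the closed contact forms of $E$ are the $k$-linear combinations of the $\zeta_j$.

The subspace $E\,{\cal C}(M)$ is stable under all $L_i$. The vectors of its reduced echelon basis with respect to the $\zeta_j$ are therefore annihilated by all $L_i$. So they are $k$-linear combinations of the $\zeta_j$ and lie in $dE+T(E)$. They vanish in $\Omega_{E/M}$, and Lemma~\ref{rigid}(b) puts them in $dM+T(M)$.

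Consequently $Z={\cal C}(M)\cap(dM+T(M))$ spans ${\cal C}(M)$ and has finite dimension over $k$. It is $S$-stable, so it has an invariant basis. If $dx+\tau$ is invariant, then $dx$ and $\tau$ are invariant, since the sum is direct. Finally we correct $x$ by an element of $k$. \epf

The central step is a descent from $M$ to $K$.

\begin{proposition}\label{descent}
Let $D$ be a $k$-derivation of $K$ which annihilates all invariant forms in $dK+T(K)$. Let $M$ be admissible and let $\tau_1,\dots,\tau_s\in T(M)$ be invariant. Then $D$ extends to a derivation of $M$ which annihilates the forms $\tau_j$ and all first integrals in $M$.
\end{proposition}

\pf Let $t=(t_1,\dots,t_p)$ be a maximal set of first integrals in $M$ which are algebraically independent over $K$. The field $P=\overline{K(t)}$ is $S$-stable and contains all first integrals in $M$. Extend $D$ to $P$ by $Dt_i=0$. Let $D_i$ be the $K$-derivation $\partial/\partial t_i$ of $P$. It commutes with $D$ and with $S$.

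\medskip
\noindent{\it Step 1: $D$ annihilates every first integral $h\in P$.} The coefficients of the minimal polynomial of $h$ over $K(t)$ are invariant. Write each of them as a quotient of coprime polynomials in $t$, with a denominator which is monic for a fixed monomial order. This expression is unique, so its coefficients $a\in K$ are invariant. Then $da$ is an invariant form, and $Da=0$. Hence $Dh=0$.

\medskip
\noindent{\it Step 2: $D$ annihilates every invariant $\tau=\pi^*w\in T(P)$.} The functions $\tau(D_i)$ are first integrals. Since $\tau$ is closed, Step~1 gives
$$
D_i(\tau(D))=D(\tau(D_i))=0 .
$$
Therefore $\tau(D)\in K$.

Let $G$ be the group of a finite Galois extension of $K(t)$ over which $\pi$ is defined. Put
$$
\bar\pi=\sum_{\gamma\in G}\gamma\pi\in A(K(t)),\qquad \bar\tau=|G|^{-1}\,\bar\pi^*w .
$$
The form $\bar\tau$ is the mean of the conjugates of $\tau$ over $K(t)$. It is invariant, because $S$ is an automorphism of $K(t)$ and so permutes these conjugates. Also $\bar\tau(D)=\tau(D)$, because $D$ commutes with $G$ and $\tau(D)\in K$.

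View $\bar\pi$ as a rational map from affine $p$-space over $K$ to $A$. It is regular at some point $t^0\in\mathbb Q^p$. On the local ring of this point the substitution $t=t^0$ commutes with $S$ and $D$. Thus $\tau^0=|G|^{-1}\bar\pi(t^0)^*w$ is an invariant form in $T(K)$, and $\tau^0(D)=\tau(D)$. By hypothesis $\tau^0(D)=0$.

\medskip
\noindent{\it Step 3: extension to $M$.} Let $W$ be the $k$-span of the $\tau_j$. Extend an invariant basis of $W\cap T(P)$ by forms $\omega_1,\dots,\omega_r$ to an invariant basis of $W$. Suppose that the $\omega_j$ are linearly dependent over $M$ in $\Omega_{M/P}$. Take a shortest relation with one coefficient equal to $1$, apply $S$ and subtract. This shows that the coefficients are first integrals, so they lie in $P$. By Lemma~\ref{rigid}(a) a nontrivial $k$-linear combination of the $\omega_j$ lies in $T(P)$, contrary to their choice.

Hence the $\omega_j$ are independent in $\Omega_{M/P}$. Extend $D$ to $M$ in any way and add a $P$-derivation of $M$ so that all $\omega_j(D)$ vanish. By Steps~1 and~2 this extension has the required properties. \epf

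\noindent{\it Proof of Theorem~\ref{main}, part 2.} Let $I$ be a first integral in an admissible elementary extension $M$, and let $D$ be as in Proposition~\ref{descent}. By that proposition and Lemma~\ref{contact}, some extension of $D$ annihilates $I$ and all contact forms. Evaluating the contact form $dI-\nabla I$ on it gives $(\nabla I)(D)=0$. This holds for every such $D$, so $\nabla I$ lies in the $M$-span of the invariant forms in $dK+T(K)$. By Lemma~\ref{ident} these are forms $\theta_v$ with $v$ closed, and with $v$ logarithmic if $T=T_0$. The resulting bound on the number of elementary integrals is attained by Lemma~\ref{prim}. \epf

\section{Liouvillian first integrals}\label{s6}

\subsection{Existence criterion}

The following lemma is purely differential. Results of this type for one derivation are given in~\cite{Sri}, and the use of Puiseux series is classical in Liouville theory.

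\begin{lemma}\label{weight}
A Liouvillian extension $M\ne K$ contains an element $y\notin K$ with
\begin{equation}\label{lin}
\nabla y=y\alpha+\beta,\qquad\alpha,\beta\in\Omega_K .
\end{equation}
\end{lemma}

\pf In~(\ref{tower}) we may assume that each $t_i$ is transcendental over $E_{i-1}$. Put $M_i=\overline{ME_i}\subset E_s$. We show by descending induction that, if $M_i\ne E_i$, some $y\in M_i\setminus E_i$ satisfies $\nabla y=y\alpha+\beta$ with $\alpha,\beta\in E_i\Omega_K$. For $i=s$ there is nothing to prove.

Let $M_{i-1}\ne E_{i-1}$ and $t=t_i$. We have $\nabla t=t^\epsilon\gamma$ with $\epsilon\in\{0,1\}$ and $\gamma\in E_{i-1}\Omega_K$. If $t\in M_{i-1}$, take $y=t$. Otherwise $t$ is transcendental over $M_{i-1}$. Then $M_i\neq E_i$, and induction provides $y$, $\alpha$, $\beta$ at level $i$.

Embed $M_i$ in the field of Puiseux series in descending powers of $t$ over $M_{i-1}$. The elements of $E_i$ become series over $E_{i-1}$. The operator $\nabla$ acts term by term and does not raise the degree in $t$. Write $y=\sum y_\nu t^\nu$, and similarly for $\alpha$ and $\beta$.

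Not all $y_\nu$ lie in $E_{i-1}$. Otherwise we could expand an algebraic equation for $y$ over $M_{i-1}[t]$ in a basis of $M_{i-1}$ over $E_{i-1}$ and conclude that $y\in E_i$. Let $\nu$ be the largest exponent with $y_\nu\notin E_{i-1}$. The finitely many higher terms lie in $E_i$. We subtract them from $y$, which changes only $\beta$.

If $\alpha$ had degree $\mu>0$, the coefficient of $t^{\nu+\mu}$ would give $y_\nu\alpha_\mu+\beta_{\nu+\mu}=0$, and so $y_\nu\in E_{i-1}$. Hence $\alpha$ has no terms of positive degree. The coefficient of $t^\nu$ now gives
$$
\nabla y_\nu=y_\nu(\alpha_0-\epsilon\nu\gamma)+\beta_\nu ,
$$
which is the statement at level $i-1$. \epf

For a presentation $(A,\pi,w)$ let $A_{\rm lin}$ be the largest connected linear subgroup of $A$. Let $V(A,\pi)$ be the space of pullbacks by $\pi$ of the Maurer--Cartan forms which vanish on $A_{\rm lin}$. For a closed form $\theta\in\Omega_K$ define $V(\theta)=V(A,\pi)$ using a reduced presentation. By Lemma~\ref{pres} this finite-dimensional $k$-space of closed forms depends only on $\theta$, and $V(S\theta)=SV(\theta)$.

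\begin{lemma}\label{V}
For $c_1,c_2\in k$ we have $V(c_1\theta_1+c_2\theta_2)\subset V(\theta_1)+V(\theta_2)$. Moreover, $V(\theta)=0$ if and only if $\theta\in{\cal L}$.
\end{lemma}

\pf Reduction does not enlarge $V(A,\pi)$. For passage to a subgroup $H$ this holds because $H/H_{\rm lin}\to A/A_{\rm lin}$ has finite kernel. For passage to a quotient it holds because the image of $A_{\rm lin}$ is linear. Applied to the product of two reduced presentations, this proves the inclusion. Applied to a presentation on a linear group, it gives $V(\theta)=0$ for $\theta\in{\cal L}$.

Conversely, for a reduced presentation $\pi^*$ is injective on Maurer--Cartan forms by Lemma~\ref{sub}. So $V(\theta)=0$ implies $A=A_{\rm lin}$, and then $\theta\in{\cal L}$. \epf

\begin{proposition}\label{exist}
If there is an admissible Liouvillian extension $M\ne K$, then $\Omega_K$ contains a nonzero closed invariant form.
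\end{proposition}

\pf It suffices to find a nonzero finite-dimensional $S$-stable $k$-space of closed forms. The set $\Gamma=\{dg/g:\ g\in K^*\}$ is a $\mathbb Q$-vector space. Lemma~\ref{sub}, applied to a torus, shows that $T_0(K)=k\otimes_{\mathbb Q}\Gamma$. By Lemma~\ref{rigid}(b),
$$
{\cal L}=dK\oplus(k\otimes_{\mathbb Q}\Gamma).
$$

Call $\alpha$ a {\it weight} if it occurs in~(\ref{lin}) for some $y\in M\setminus K$. Weights exist by Lemma~\ref{weight}, and $S$ permutes them. They are closed, since the equality of the mixed derivatives of $y$ shows that $y\,d\alpha$ has coefficients in $K$.

\medskip
\noindent{\bf Case: all weights lie in $\Gamma$.} If $\alpha=dg/g$ in~(\ref{lin}), then $\nabla(y/g)\in\Omega_K$. This form is not in $dK$, because the constants of $M$ are $k$. So the $S$-stable space of closed forms $\Lambda=\Omega_K\cap\nabla M$ contains $dK$ properly. By Ostrowski's theorem $\dim_k\Lambda/dK\le\td(M/K)$.

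By Lemma~\ref{V} the $S$-stable space $\sum_{\theta\in\Lambda}V(\theta)$ has finite dimension. If it is nonzero, we are done. Otherwise $\Lambda\subset{\cal L}$, and the projection of $\Lambda$ to $k\otimes\Gamma$ is the required space.

\medskip
\noindent{\bf Case: some weight is not in $\Gamma$.} Now let $\Lambda$ be the $\mathbb Q$-span of $\Gamma$ and all weights. We first show that $\Lambda/\Gamma$ has finite dimension over $\mathbb Q$.

Let $\alpha_1,\dots,\alpha_s$ be weights which are independent over $\mathbb Q$ modulo $\Gamma$, and let $y_1,\dots,y_s$ be corresponding elements. In the integral domain $M\otimes_KM$ the nonzero elements $x_j=y_j\otimes1-1\otimes y_j$ satisfy $\nabla x_j=x_j\alpha_j$. A monomial $ax_1^{\nu_1}\cdots x_s^{\nu_s}$ with $a\in K^*$ has the logarithmic gradient $da/a+\sum\nu_j\alpha_j$, and these forms differ for different exponents. A shortest polynomial relation among the $x_j$ over $K$ could therefore be shortened by differentiation. So the $x_j$ are algebraically independent, and $s\le2\td(M/K)$.

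As before, $\sum_{\theta\in\Lambda}V(\theta)$ is the required space unless $\Lambda\subset{\cal L}$. In that case the $k$-span of the projection of $\Lambda$ to $dK$ is the required space unless it is zero. There remains the possibility
$$
0\neq\Lambda/\Gamma\subset(k/\mathbb Q)\otimes_{\mathbb Q}\Gamma .
$$
Let $\Gamma_0$ be the smallest subspace of $\Gamma$ with $\Lambda/\Gamma\subset(k/\mathbb Q)\otimes\Gamma_0$. It is nonzero and finite-dimensional. It is $S$-stable, because $S\Lambda=\Lambda$ and $S$ acts by $\mathbb Q$-linear automorphisms on both factors. Then $k\otimes\Gamma_0$ is the required space. \epf

\noindent{\it Proof of Theorem~\ref{main}, part 3.} A nonzero closed solution gives a nontrivial Liouvillian first integral by part~1. Conversely, let $I$ be such an integral. If $I\in K$, then $dI$ is a nonzero closed invariant form. If $I\notin K$, Proposition~\ref{exist} provides one. The proposition applies in the same way to a non-algebraic Liouvillian symmetry or adjoint solution. Lemma~\ref{ident} turns the form into a closed solution. \epf

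\subsection{Repeated reduction of the order}

Let $B=\overline{k(\pi)}$ be the field obtained from a closed solution, and let $z'$ be a transcendence basis of $K$ over $B$. The minimal polynomials of the components of $Sz'$ over $B(z')$ form a first order system for $N-e$ unknowns. Its coefficients are functions of $m$ determined by~(\ref{affine}). We call it the {\it reduced system} and consider it over a coefficient field $k'\supset B$. Since Theorem~\ref{main} allows non-autonomous systems, it can be applied again.

\begin{corollary}\label{iter}
If~(\ref{sys}) has $r$ independent Liouvillian first integrals, then for a suitable $k'$ the reduced system has at least $r-e$. Successive reductions by closed solutions therefore lower $N$ by at least $r$. If $r=N$, they turn~(\ref{sys}) into a chain of recurrences of the form~(\ref{affine}).
\end{corollary}

\pf Let the integrals lie in $M\subset E_s$. The $B$-derivations $\partial/\partial z'_i$ of $K$ are $K$-linear combinations of the $\partial_j$, so they act on $E_s$ and commute. Their common kernel in $M$ is $k_1=\{a:\nabla a\in M\Omega_B\}$. This field is algebraically closed and $S$-stable, and it contains $B$.

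Choose a coefficient field $k'\supset k_1$. Let $M'$ be the algebraic closure of the fraction field of $M\otimes_{k_1}k'$. As usual for an extension of constants~\cite{Kol2}, the constants of $M'$ are $k'$. So $M'$ is admissible for the reduced system. The same extension of~(\ref{tower}) shows that it is Liouvillian. Modulo $M\Omega_B$ the $r$ gradients span a space of dimension at least $r-e$. The remaining statements follow by induction from part~3 of Theorem~\ref{main}. \epf

\section{Examples}\label{s7}

Both examples rely on the following property of the quadratic mapping.

\begin{lemma}\label{quad}
Let $Sx=x^2+c$, where $c\in k$, $c\ne0$ and $c^2+2Sc\ne0$. Let $b$ be algebraic over $k(x)$.
\begin{enumerate}
\item[(a)] If $b\ne0$ and $b\,(dx)^j$ is invariant, $j\in\mathbb Z$, then $j=0$ and $b\in k$.
\item[(b)] $S(b\,dx)-b\,dx\ne dx/x$.
\end{enumerate}
\end{lemma}

\pf Suppose that $b$ satisfies the hypothesis of (a) or violates (b). Then $Sb$ is an invertible affine function of $b$ over $k(x)$, so it has the same degree as $b$. Hence $S$ takes the minimal polynomial of $b$ to that of $Sb$. Passing to the coefficients of this polynomial in (a), and to the mean of its roots in (b), we may assume $b\in k(x)$.

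If $j=0$ in (a), then $b\in k$, since $S$ doubles degrees. Otherwise let $\Sigma\subset k$ be the set of finite zeros and poles of $b$ in case (a), and the set of finite points with nonzero residue in case (b). Comparison of orders or residues shows that:
\begin{itemize}
\item a point $x\ne0$ lies in $\Sigma$ if and only if $x^2+c\in S\Sigma$;
\item $0\in\Sigma$ or $c\in S\Sigma$.
\end{itemize}
Thus $\Sigma$ is nonempty, and every point of $S\Sigma$ other than $c$ has two preimages in $\Sigma$. Since $|S\Sigma|=|\Sigma|$, we get $c\in S\Sigma$ and $|\Sigma|\le2$. The point $x_1=S^{-1}c\neq0$ lies in $\Sigma$, and so does $-x_1$. Hence $S\Sigma=\{c,-c\}$ and $x_1^2+c=-c$. Applying $S$ gives $c^2+2Sc=0$, a contradiction. \epf

\subsection{A third order mapping without Lie point symmetries}

Consider the equation
\begin{equation}\label{e1}
u_{m+3}=u_{m+2}^2+(u_{m+2}-u_{m+1}^2)(u_{m+1}-u_m^2).
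\end{equation}
With $g_m=u_{m+1}-u_m^2$ it reads $F=g_{m+2}-g_{m+1}g_m=0$.

Let $X=\eta(u)\,\partial/\partial u$ be a smooth symmetry. Put $\eta_j=\eta(u_j)$, $s=u_m^2$ and $\xi(s)=2u_m\eta_m$. The invariance condition is
$$
\eta_{m+3}=2u_{m+2}\eta_{m+2}+g_m(\eta_{m+2}-2u_{m+1}\eta_{m+1})+g_{m+1}(\eta_{m+1}-\xi(s)).
$$
Differentiating twice in $s$ gives $g_{m+1}\eta''(u_{m+3})=-\xi''(s)$. The variables $s$, $g_{m+1}$, $u_{m+3}$ are independent, so $\eta''=\xi''=0$. This leaves $\eta=Cu$, and the choice $u_m=u_{m+1}=0$ forces $C=0$. Formula~(\ref{J}) therefore produces nothing.

\bigskip
\noindent{\bf First integrals of the mapping}
\medskip

Let $\lambda$ be one of the numbers $\lambda_\pm=(1\pm\sqrt5)/2$. The adjoint equation has the logarithmic solution
$$
v=\frac{\lambda^{-m}}{g_{m+2}},\qquad
\theta_v=\lambda^{-m}\left(\frac{dg_{m+2}}{g_{m+2}}+\frac1\lambda\,\frac{dg_{m+1}}{g_{m+1}}\right).
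$$
As $\lambda$ is irrational, the presentation with $A=\mathbb G_m^2$ and $\pi=(g_{m+1},g_{m+2})$ is reduced, so $e=2$. This one solution gives two independent first integrals,
$$
I_\pm=\lambda_\pm^{-m}\left(\lambda_\pm\log g_{m+1}+\log g_m\right).
$$

The reduced equation is $u_{m+1}=u_m^2+g_m$, and $g_m^2+2g_{m+1}\ne0$. By Lemma~\ref{quad}(a) it has no nonzero closed solution over any coefficient field. By Corollary~\ref{iter} and Theorem~\ref{main}, the maximal number of independent Liouvillian first integrals of~(\ref{e1}) is exactly two.

\subsection{A mapping without Liouvillian first integrals}\label{ex2}

The system
\begin{equation}\label{e2}
x_{m+1}-x_m^2-1=0,\qquad 2x_my_{m+1}-y_m=0
\end{equation}
admits the Lie point symmetry $X=y\,\partial/\partial y$. Its adjoint equation has the point solution
$$
v=\left(\frac{y_m}{2x_m},\,0\right),\qquad\theta_v=y\,dx .
$$
The hypotheses of the main theorem of~\cite{DKKW1} are satisfied, but $J=0$. We show that no nontrivial Liouvillian first integral exists.

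Expand a rational first integral as a Laurent series $\sum b_j(x)y^j$. Each $b_j\,(dx)^{-j}$ is then invariant, so by Lemma~\ref{quad}(a) the integral lies in $k$. The same holds for an algebraic first integral, because its minimal polynomial has invariant coefficients.

Let $\theta\in\Omega_K$ be closed and invariant. Then $\epsilon=\theta(X)$ is an algebraic first integral, so $\epsilon\in k$ and $S\epsilon=\epsilon$. Closedness gives $\theta=\epsilon\,dy/y+b\,dx$ with $b$ algebraic over $k(x)$. Invariance gives
$$
S(b\,dx)-b\,dx=\epsilon\,\frac{dx}x .
$$
Lemma~\ref{quad}(b) forces $\epsilon=0$, and then Lemma~\ref{quad}(a) forces $b=0$. By part~3 of Theorem~\ref{main}, all Liouvillian first integrals of~(\ref{e2}) are trivial, over every coefficient field.

\section{Conclusion}\label{s8}

The adjoint equation method of~\cite{DKKW1} is a sufficient condition for a first integral, and it requires a symmetry. For algebraic systems of any order we have replaced it by exact statements in which no symmetry is needed.

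\begin{enumerate}
\item One closed solution of the adjoint equation gives as many independent first integrals as it has essential variables.

\item Closed solutions account for all elementary first integrals, including implicit ones and those built from elliptic functions.

\item A nontrivial Liouvillian first integral exists precisely when a nonzero closed solution exists. This criterion can also prove that integrals are absent.
\end{enumerate}

The results have two limits. They use the algebraic character of the equations, whereas formula~(\ref{J}) is valid for all smooth ones. They also give no bound on the degree of a closed solution, so they do not amount to a decision procedure.

\end{document}
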